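\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\Ck{{\rm C}_\kappa}
\def\Uk{{\rm U}_\kappa}
\def\Cb{{\rm C}_{\rm b}}
\def\Cbi{{\rm C}_{\rm b}^\infty}
\def\Lipb{{\rm Lip}_{\rm b}}
\def\BUC{{\rm BUC}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\def\d{{\rm d}}
\def\e{\mathbb{E}}
\def\E{\mathcal{E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\begin{document}

\title[Chernoff approximation without convexity]{Chernoff approximation and limit theorems without convexity}
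\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that iterates of monotone operators on spaces of continuous functions converge to a semigroup which depends only on the limit $A$ of the difference quotients at smooth functions. In contrast to the theorem of Blessing and Kupper, the operators need not be convex and need not almost commute with shifts. Isaacs operators with state-dependent diffusion and jumps are admissible, and no representation of $A$ is required. Convexity is replaced by uniform continuity of $A$ on ${\rm C}^2$-bounded sets. This property is automatic in the earlier setting, and a counterexample shows that it cannot be omitted. The proof is quantitative and gives a logarithmic error bound without convexity or nondegeneracy. As an application, we obtain limit theorems for non-convex expectations.
\end{abstract}

\maketitle

\section{Introduction}

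In this article, we study Chernoff approximations of semigroups which are monotone but not necessarily convex. Given step sizes $h_n\to 0$ and monotone operators $I_n$ acting on continuous functions on $\R^d$, suppose that
\[ Af:=\lim_{n\to\infty}\frac{I_nf-f}{h_n} \]
exists for smooth functions $f$. We ask whether the limit
\begin{equation} \label{eq:intro}
 S(t)f:=\lim_{n\to\infty}I_n^{k_n}f, \quad\mbox{where } k_nh_n\to t,
\end{equation}
exists and is determined by $A$. Building on~\cite{BDKN}, Blessing and Kupper~\cite[Theorem~2.9]{BK} gave a positive answer for convex operators. Their theorem needs no formula for $A$, and it does not presuppose a comparison principle for the limit equation, as the method of Barles and Souganidis~\cite{BS} does. It has since been extended to discretizations in space~\cite{BKN}, supplemented by algebraic rates~\cite{BJKL} and applied, for instance, in~\cite{BSS,FKN}. We remove two of its restrictions.

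First, all of these works require convexity. This excludes two-player games and non-convex expectations. The hypothesis cannot simply be deleted: Theorem~\ref{thm:example} exhibits operators which satisfy every other assumption of~\cite[Theorem~2.9]{BK} and for which the limit~\eqref{eq:intro} does not exist. What is missing in this example is uniform continuity of $A$ on sets that are bounded in ${\rm C}^2$. We prove that this property can take the place of convexity.

Second, \cite{BK} assumes that
\begin{equation} \label{eq:shift}
 \|I_n(\tau_zf)-\tau_zI_nf\|_\kappa\leq Lrh_n|z|
\end{equation}
for small shifts $\tau_z$ and all $r$-Lipschitz functions $f$ bounded by $r$. Since the right-hand side does not involve second derivatives, even the linear generator $Af=af''$ is admissible only for constant $a$. We use instead a nonlocal form of the structure condition~\cite[(3.14)]{CIL}, which allows for Lipschitz diffusion and jump coefficients.

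The main result is Theorem~\ref{thm:cher}. By Theorem~\ref{thm:convex}, its hypotheses follow from those in~\cite{BK}, including the weighted case. We pass to half-relaxed limits as in~\cite{BS}, so the main task is a comparison principle for an abstract operator $A$. For differential operators, this is the classical theory of~\cite{CIL}. Integro-differential operators are treated by Barles and Imbert~\cite{BI}. The closest work is that of Della Corte, Fuchs, Kraaij and Nendel~\cite{DFKN}, who recast the Crandall--Ishii lemma as the construction of two global test functions and apply it to Isaacs operators whose linear parts can be coupled. We share this point of view. Without a representation of $A$, however, the test functions must be controlled at all scales. Lemma~\ref{lem:sep} provides test functions whose second derivatives are globally bounded, uniformly in the accuracy of the construction, and whose third derivatives are bounded explicitly.

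The bound on the third derivatives yields the error estimate
\[ \|I_n^kf-S(kh_n)f\|_\infty\leq c\,|\log h_n|^{-\gamma}, \]
see Theorem~\ref{thm:rate}. Without convexity, error bounds for monotone schemes beyond first order are known under uniform ellipticity~\cite{CS,Krylov,Turanova}, in dimension one or for equations of special structure~\cite{Jak04,Jak06}, and for nonlocal operators of order less than two~\cite{BCJ}. These rates, like those in~\cite{BJKL}, are algebraic and thus better than ours where they apply. We know of no previous rate for general degenerate second order Isaacs equations in several dimensions.

In Section~\ref{sec:limit}, we apply the results to triangular arrays under nonlinear expectations. The law of large numbers (LLN) and central limit theorem (CLT) of Peng~\cite{Peng} were extended to convex expectations in~\cite{BK}, and by Li and Hu~\cite{LH} to expectations dominated by a sublinear one. For sums of iid vectors, we need neither property. Under either of them, we can treat state-dependent recursions; an extension of the CLT in this direction was anticipated in~\cite[Section~4]{BK}. We also obtain a rate in the non-convex CLT and allow for jumps in the limit.

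\section{Monotone semigroups}

We use the function spaces of~\cite{BK}. Let $\kappa\colon\R^d\to(0,1]$ be continuous with $c_\kappa:=\sup_{|x-y|\leq 1}\kappa(x)/\kappa(y)<\infty$, and let $\Ck$ be the space of continuous functions with $\|f\|_\kappa:=\|f\kappa\|_\infty<\infty$. Limits in $\Ck$ refer to the mixed topology, i.e., a sequence converges if it is $\|\cdot\|_\kappa$-bounded and converges locally uniformly. We write $\Cb$ for the bounded continuous functions, $\tau_zf:=f(z+\cdot\,)$ and
\[ \Uk:=\Big\{f\in\Cb\colon\lim_{z\to 0}\|\tau_zf-f\|_\kappa=0\Big\}. \]
This is the space $\BUC$ of bounded uniformly continuous functions if $\kappa\equiv 1$, and it equals $\Cb$ if $\kappa$ vanishes at infinity. By mollification, the space $\Cbi$ of smooth functions with bounded derivatives of all orders is $\|\cdot\|_\kappa$-dense in $\Uk$. Let $|f|_k:=\max_{0\leq j\leq k}\|D^jf\|_\infty$, and let $\Lipb(r)$ be the set of $r$-Lipschitz functions bounded by $r$.

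In any dimension, $xy$ is the inner product, $B(r)$ is the closed ball of radius $r$ around zero and
\[ \zeta(x):=\frac{|x|^2}{1+|x|^2}. \]
We fix a smooth function $0\leq\eta\leq 1$ which equals one on $B(1)$ and vanishes outside $B(2)$, and set $\eta_j:=\eta(\,\cdot\,/j)$.

\subsection{The comparison principle}

Let $(h_n)_{n\in\N}\subset(0,1]$ with $h_n\to 0$, let $I_n\colon\Ck\to\Ck$, and define $A_nf:=(I_nf-f)/h_n$.

\begin{definition}
 Two functions $f,g\in\Cbi$ are $\lambda$-tangent at $(x,y)$ if $f(x)=g(y)$, $\|D^2f\|_\infty,\|D^2g\|_\infty\leq\lambda$ and there exists $\mu\in[0,\lambda]$ with
 \[ f(x+a)-g(y+b)\leq\mu(x-y)(a-b)+\lambda|a-b|^2 \quad\mbox{for all } a,b\in\R^d. \]
\end{definition}

\begin{assumption} \label{ass}
 We require the following, where all functions in (ii)--(v) belong to $\Cbi$.
 \begin{itemize}
  \item[(i)] The operators $I_n$ are monotone. There exists $\omega\geq 0$ such that $\|I_n0\|_\infty\leq\omega h_n$ and $I_n$ is $e^{\omega h_n}$-Lipschitz on $(\Cb,\|\cdot\|_\infty)$ and on $(\Ck,\|\cdot\|_\kappa)$.
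  \item[(ii)] The limit $Af:=\lim_{n\to\infty}A_nf\in\Ck$ exists for every $f$.
  \item[(iii)] For every $r\geq 1$ and $\epsilon>0$, there exists $\delta>0$ such that $|Af-Ag|\leq\epsilon$ on $\{\kappa\geq 1/r\}$ whenever $|f|_2,|g|_2\leq r$ and $|f-g|_2\leq\delta$.
  \item[(iv)] If $\sup_j|f_j|_3<\infty$ and $f_j=f$ on $B(j)$, then $Af_j\to Af$ pointwise.
  \item[(v)] For every $r\geq 1$ and $\epsilon\in(0,\frac12]$, there exist $\theta\in[1-\epsilon,1+\epsilon]$ and $\delta>0$ with
  \[ (Af)(x)\leq\theta\big(A(g/\theta)\big)(y)+\epsilon \]
  whenever $\|f\|_\infty,\|g\|_\infty\leq r$, $\kappa(x),\kappa(y)\geq 1/r$ and $f,g$ are $\lambda$-tangent at $(x,y)$ for some $\lambda>0$ with $\lambda|x-y|^2+1/\lambda\leq\delta$.
 \end{itemize}
\end{assumption}

Only (i) and (ii) concern the scheme. Condition~(iii) replaces convexity, (iv) rules out jumps to infinity and (v) replaces~\eqref{eq:shift}. Usually $\theta=1$. Rescaling by $\theta\neq 1$ is a familiar device for superlinear convex Hamiltonians, see~\cite{FK}.

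By~(i) and~(ii), if $f,g\in\Cbi$ and $f-g$ attains its maximum $c\geq 0$ at $x$, then
\begin{equation} \label{eq:max}
 (Af)(x)\leq(Ag)(x)+\omega c.
\end{equation}
Tangency implies that $\tau_{x-y}f\leq g$ with equality at $y$. Hence, (v) holds with $\theta=1$ and arbitrary $\delta$ if $A$ commutes with shifts. Furthermore, (i) and a telescoping sum give, for $t=kh_n$,
\begin{equation} \label{eq:iter}
 \|I_n^kf\|_\infty\leq e^{\omega t}(\|f\|_\infty+\omega t) \quad\mbox{and}\quad
 \|(I_n^kf-f)^\pm\|_\kappa\leq te^{\omega t}\|(A_nf)^\pm\|_\kappa.
\end{equation}
Conditions (i)--(iv) are invariant under replacing $I_n$ by $f\mapsto-I_n(-f)$, which is what we mean by symmetry below.

For the rest of this subsection, Assumption~\ref{ass} is in force. For $\Phi\in\Cbi(\R^{1+d})$ and $\nu\in\R$, let
\[ (P\Phi)(t,x):=\partial_t\Phi(t,x)-\big(A\Phi(t,\cdot)\big)(x) \quad\mbox{and}\quad u_\nu(t,x):=u(t,x)-\frac{\nu e^{\omega t}}{\kappa(x)}. \]

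\begin{definition}
 An upper semicontinuous function $u\colon[0,\infty)\times\R^d\to\R$, bounded on bounded time intervals, is a subsolution if $(P\Phi)(t,x)\leq 0$ whenever $t>0$, $\nu\geq 0$, $\Phi(t,x)=u_\nu(t,x)$ and $\Phi\geq u_\nu$ on $J\times\R^d$ for a neighbourhood $J$ of $t$. Supersolutions are defined symmetrically, with $\nu\leq 0$.
\end{definition}

\begin{lemma} \label{lem:initial}
 Let $u$ be a subsolution with $u(0)\leq f\in\Cbi$. Then, $\|(u(t)-f)^+\|_\kappa\to 0$ as $t\downarrow 0$. The symmetric statement holds for supersolutions.
\end{lemma}
\begin{proof}
 It suffices to find, for every $\nu>0$, a constant $c$ with $u_\nu\leq f+ct$ on $[0,1]\times\R^d$. Let $R\geq 1$ bound $|u|+|f|$ on this set and suppose that the inequality fails for some $c\geq R$. Choose $(t_1,x_1)$ at which $u_\nu-f-ct$ is positive and within $\delta/2$ of its supremum. Then, $u_\nu-f-ct-\delta\zeta(\,\cdot-x_1)$ attains a maximum $m>0$ at some $(t,x)$. We have $ct+m\leq R$, $0<t<1$ and $\kappa(x)\geq\nu/R$. For small $\delta$, inequality~\eqref{eq:max} and Assumption~\ref{ass}(iii) yield
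 \[ c\leq A\big(f+\delta\zeta(\,\cdot-x_1)\big)(x)+\omega R\leq R\|Af\|_\kappa/\nu+1+\omega R. \]
 This is impossible for large $c$.
\end{proof}

We isolate the doubling of variables, since it is used twice. Fix $T\geq 0$, $R\geq 1$, $Q:=[0,T+2]\times\R^d$ and a smooth non-decreasing function $\phi$ with $\phi=0$ on $(-\infty,T]$ and $\phi=1$ on $[T+1,\infty)$. Let $u\colon Q\to(-\infty,R]$ be upper semicontinuous and $v\colon Q\to[-R,R]$ be lower semicontinuous. For $\theta\in[\frac12,\frac32]$, $\lambda\geq 5R$ and points $p=(t,x)$, $q=(s,y)$ of $Q$, we define
\[ \Xi(p,q):=u(p)-\theta v(q)-\lambda|p-q|^2-\chi(t), \quad \chi(t):=e^{(\omega+1)t}\big(\beta+4R\phi(t)\big), \]
where $\beta=\beta(\theta,\lambda)\leq 3R$ is the unique number for which $\sup\Xi=0$. If $\beta\geq 0$, then $\chi'\geq\omega\chi+\beta$, and $\Xi(p,q)\geq-1$ implies
\begin{equation} \label{eq:near}
 t<T+1, \quad \lambda|p-q|^2\leq 4R, \quad s<T+2 \quad\mbox{and}\quad u(p)\geq-3R.
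\end{equation}

\begin{lemma} \label{lem:double}
 Suppose that $\kappa(x)\geq\kappa_0>0$ whenever $u(t,x)\geq-3R$. There exists $r\geq 1$, depending only on $d,R,\kappa_0,c_\kappa$, with the following property. Let $\epsilon\in(0,\frac12]$, choose $\theta$ and $\delta\leq\epsilon$ by Assumption~\ref{ass}(v) for $(r,\epsilon)$, let $\lambda\geq 5R$ and choose $\delta'\leq\epsilon$ by Assumption~\ref{ass}(iii) for $(r\lambda,\epsilon)$. Suppose that $\beta\geq\epsilon$ and that
 \begin{equation} \label{eq:small}
  \Xi(p,q)\geq-\delta' \quad\mbox{implies}\quad r\lambda|p-q|^2+1/\lambda\leq\delta.
 \end{equation}
 Then, there exist $p,q$ with $\Xi(p,q)\geq-\delta'$ and $\Phi_1,\Phi_2\in\Cbi(\R^{1+d})$ such that $\Phi_1\geq u$ and $\Phi_2\leq v$ on $Q$, with equality at $p$ and $q$, respectively, and
 \begin{equation} \label{eq:double}
  (P\Phi_1)(p)-\theta(P\Phi_2)(q)\geq\beta-(\omega+5)\epsilon.
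 \end{equation}
 Moreover, $|\Phi_i|_3\leq\exp(c(\lambda/\delta')^{5d+9})$, where $c$ depends only on $d,T,R,\omega$.
\end{lemma}
\begin{proof}
 Let $\tilde u:=\max\{u-\chi,-3R\}$ and $\tilde v:=\theta v$ on $Q$, and let $\tilde u:=-3R$ and $\tilde v:=3R$ outside $Q$. The function $\tilde u(p)-\tilde v(q)-\lambda|p-q|^2$ dominates $\Xi$ on $Q\times Q$. Wherever it is at least $-1$, both points lie in $Q$ and it equals $\Xi$. Hence, its supremum is zero. Lemma~\ref{lem:sep}, applied to $\tilde u,\tilde v$ with accuracy $\delta'/2$, provides $p,q$ and $F,G,\tilde F,\tilde G$. We set $\Phi_1:=\tilde F+\chi$ and $\Phi_2:=\tilde G/\theta$, where $\chi$ is cut off outside $[0,T+2]$. Only inequality~\eqref{eq:double} remains to be shown.

 Lemma~\ref{lem:sep}(iii) implies $DF(p)=DG(q)$ and therefore
 \[ \partial_t\Phi_1(p)-\theta\partial_t\Phi_2(q)\geq\chi'(t)-\epsilon\geq\omega\chi(t)+\beta-\epsilon. \]
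 Let $f:=F(t,\cdot)-F(p)+G(q)$ and $g:=G(s,\cdot)$. For a suitable $r$, Lemma~\ref{lem:sep} and~\eqref{eq:near} show that $f,g$ are bounded by $r$ and $r\lambda$-tangent at $(x,y)$, that $|f|_2,|g/\theta|_2\leq r\lambda-1$, and that $\kappa(x),\kappa(y)\geq 1/r$. By~\eqref{eq:small} and Assumption~\ref{ass}(v),
 \[ (Af)(x)\leq\theta\big(A(g/\theta)\big)(y)+\epsilon. \]
 We have $\Phi_1(t,\cdot)=f+(\tilde F-F)(t,\cdot)+c_0$ with $c_0:=u(p)-\theta v(q)\in[0,\chi(t)+\epsilon]$. Thus, inequality~\eqref{eq:max} and Assumption~\ref{ass}(iii) give
 \begin{align*}
  \big(A\Phi_1(t,\cdot)\big)(x)&\leq(Af)(x)+\epsilon+\omega\big(\chi(t)+\epsilon\big), \\
  \big(A\Phi_2(s,\cdot)\big)(y)&\geq\big(A(g/\theta)\big)(y)-\epsilon.
 \end{align*}
 Combining the four inequalities yields~\eqref{eq:double}.
\end{proof}

\begin{theorem} \label{thm:comp}
 Let $u$ be a subsolution and $v$ be a supersolution with $u(0)\leq f\leq v(0)$ for some $f\in\Cbi$. Then, $u\leq v$ and
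 \[ \lim_{z\to 0}\|(u(t)-\tau_zv(t))^+\|_\kappa=0 \quad\mbox{for all } t\geq 0. \]
\end{theorem}
\begin{proof}
 Both claims follow if, for all $T\geq 0$ and $\nu>0$, the number
 \[ m:=\inf_{\lambda>0}\sup\big\{u_\nu(t,x)-v(t,y)-\lambda|x-y|^2\colon t\in[0,T],\ x,y\in\R^d\big\} \]
 is non-positive. Suppose that $m>0$. Let $R\geq 1$ bound $|u|$ and $|v|$ on $Q$. We use Lemma~\ref{lem:double} for $u_\nu$ and $v$ with $\kappa_0:=\nu/(4R)$. Define
 \begin{equation} \label{eq:beta}
  \beta_0:=\frac{m}{2}e^{-(\omega+1)T} \quad\mbox{and}\quad \epsilon:=\frac{\beta_0}{2(\omega+5+R)},
 \end{equation}
 and fix the corresponding $\theta$ and $\delta$. Since $|\theta v-v|\leq R\epsilon\leq m/2$, the non-increasing function $\lambda\mapsto\beta(\theta,\lambda)$ is bounded from below by $\beta_0$ and hence converges. For $\lambda\geq 10R$, comparison with the function $\Xi$ for the parameter $\lambda/2$ shows that $\Xi(p,q)\geq-1/\lambda$ implies
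 \[ \frac{\lambda}{2}|p-q|^2\leq\frac1\lambda+e^{(\omega+1)(T+2)}\big(\beta(\theta,\lambda/2)-\beta(\theta,\lambda)\big). \]
 Consequently, \eqref{eq:small} holds for large $\lambda$ and $\delta'\leq 1/\lambda$.

 For large $\lambda$, these pairs also satisfy $t,s>0$. Otherwise, there is a sequence of them along which $t,s,|x-y|\to 0$, while $\kappa(x)$ and $\kappa(y)$ stay bounded away from zero. Lemma~\ref{lem:initial} then gives $\beta_0\leq\limsup(u_\nu(p)-\theta v(q))\leq R\epsilon$, which is false. The left-hand side of~\eqref{eq:double} is therefore non-positive, whereas the right-hand side is at least $\beta_0/2$. This is a contradiction.
\end{proof}

\subsection{The Chernoff approximation}

The following theorem is our main result. Its last part involves the tightness condition of~\cite[Assumption~2.7(vi)]{BK}, with balls taken in $\|\cdot\|_\kappa$ as in~\cite{BJKL,BKN}: for all $\epsilon>0$, $r,T\geq 0$ and compact $K$, there exist $c\geq 0$ and a compact set $K'$ with
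\begin{equation} \label{eq:tight}
 \sup_K|I_n^kf-I_n^kg|\leq c\sup_{K'}|f-g|+\epsilon \quad\mbox{if } kh_n\leq T \mbox{ and } \|f\|_\kappa,\|g\|_\kappa\leq r.
\end{equation}

\begin{theorem} \label{thm:cher}
 Suppose that Assumption~\ref{ass} holds. Then, there is a monotone semigroup $(S(t))_{t\geq 0}$ on $\Uk$ such that
 \begin{equation} \label{eq:cher}
  S(t)f=\lim_{n\to\infty}I_n^{k_n}f_n
 \end{equation}
 whenever $k_nh_n\to t$ and $(f_n)_{n\in\N}\subset\Cb$ is uniformly bounded and converges locally uniformly to $f\in\Uk$. In addition:
 \begin{itemize}
  \item[(i)] It holds that $\lim_{t\downarrow 0}(S(t)f-f)/t=Af$ for all $f\in\Cbi$.
  \item[(ii)] The operator $S(t)$ is $e^{\omega t}$-Lipschitz for $\|\cdot\|_\infty$ and $\|\cdot\|_\kappa$, and $t\mapsto S(t)f$ is $\|\cdot\|_\kappa$-continuous for all $f\in\Uk$.
  \item[(iii)] If a second scheme satisfies Assumption~\ref{ass} with $\tilde A\geq A$, its semigroup satisfies $\tilde S(t)\geq S(t)$. In particular, the semigroup depends only on $A$.
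  \item[(iv)] Under condition~\eqref{eq:tight}, the semigroup extends to a monotone semigroup on $\Ck$ which is strongly continuous in the mixed topology, and~\eqref{eq:cher} holds whenever $f_n\to f$ in $\Ck$.
 \end{itemize}
\end{theorem}
\begin{proof}
 First, we show that
 \[ u(t,x):=\limsup_{n\to\infty,\ kh_n\to t,\ y\to x}(I_n^kf_n)(y) \]
 is a subsolution. It is upper semicontinuous and, by~\eqref{eq:iter}, bounded on bounded time intervals. For $\nu\geq 0$, the functions $w_n^k:=I_n^kf_n-\nu e^{\omega kh_n}/\kappa$ satisfy $w_n^{k+1}\leq I_nw_n^k$. Let $\Phi\geq u_\nu$ on $J\times\R^d$ with equality at $(t_0,x_0)$, where $J\subset(0,\infty)$ is a compact neighbourhood of $t_0$. By Taylor's formula,
 \[ \Phi(t,x)\leq\Phi(t_0,x)+\partial_t\Phi(t_0,x_0)(t-t_0)+c|t-t_0|\sqrt{\zeta(x-x_0)}+c(t-t_0)^2. \]
 Let $\epsilon>0$ and $g:=\Phi(t_0,\cdot)+\epsilon\zeta(\,\cdot-x_0)-\epsilon$. By Young's inequality, there is a quadratic polynomial $b$ with $b(t_0)=\epsilon$ and $b'(t_0)=\partial_t\Phi(t_0,x_0)$ such that $u_\nu-g-b$ has the strict maximum zero on $J\times\R^d$ at $(t_0,x_0)$.

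 For $j>|x_0|$, let $g_j:=g+c'(1-\eta_j)$. Here, $c'\geq 0$ is independent of $j$ and so large that $w_n^k-g_j-b(kh_n)\leq-1$ outside $B(2j)$ for all $n$ and $kh_n\in J$. Along a subsequence, this function of $(k,x)$ attains its maximum $m_n$ at points $(l_n,x_n)$ with $(l_nh_n,x_n,m_n)\to(t_0,x_0,0)$. Since $c_n:=b(l_nh_n-h_n)+m_n\to\epsilon$, we eventually have
 \[ g_j(x_n)+b(l_nh_n)+m_n\leq\big(I_n(g_j+c_n)\big)(x_n)\leq(I_ng_j)(x_n)+e^{\omega h_n}c_n. \]
 We subtract $g_j(x_n)+c_n$, divide by $h_n$ and obtain $b'(t_0)\leq(Ag_j)(x_0)+\omega\epsilon$. Letting $j\to\infty$ and then $\epsilon\downarrow 0$, Assumption~\ref{ass}(iv) and~(iii) yield $(P\Phi)(t_0,x_0)\leq 0$. By symmetry, the corresponding limit inferior $v$ is a supersolution.

 Second, we construct the semigroup. Let $f\in\Cbi$. For $\epsilon>0$, $j\in\N$ and large $c$, the function $f+\epsilon+c(1-\eta_j)\in\Cbi$ eventually dominates $f_n$, and by~\eqref{eq:iter} it dominates $u(0)$. Thus, $u(0)\leq f$ and likewise $f\leq v(0)$. Theorem~\ref{thm:comp} shows that $u=v$, that $u(t)\in\Uk$ and that $u$ does not depend on the sequence $(f_n)_{n\in\N}$. This proves~\eqref{eq:cher} with $S(t)f:=u(t)$. For $f\in\Uk$ and $g\in\Cbi$,
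 \[ \|I_n^{k_n}f_n-I_n^{k_n}(f_n-f+g)\|_\kappa\leq e^{\omega k_nh_n}\|f-g\|_\kappa. \]
 By density, the limit~\eqref{eq:cher} exists and depends only on $t$ and $f$. It is bounded and a $\|\cdot\|_\kappa$-limit of elements of $\Uk$, so it belongs to $\Uk$. Applying~\eqref{eq:cher} to the sequence $(I_n^{k_n}f)_{n\in\N}$ gives the semigroup property. Monotonicity and~(ii) follow from Assumption~\ref{ass}(i), \eqref{eq:iter} and density. Since supersolutions for $\tilde A$ are supersolutions for $A$, Theorem~\ref{thm:comp} and density imply~(iii).

 Third, we identify the generator. Let $f\in\Cbi$, $x_0\in\R^d$, $\epsilon>0$ and $a:=(Af)(x_0)+4\epsilon$. Choose an open ball $B\ni x_0$ on which $Af\leq a-3\epsilon$. By~\eqref{eq:iter}, there is $c$ with $|I_n^kf-f|\leq ckh_n/\kappa$ for $kh_n\leq 1$. Let $c':=c+|a|$ and choose $\psi\in\Cbi$, supported in $B$, such that $\psi+c'/\kappa$ is non-negative everywhere and less than $\epsilon$ at $x_0$. For $kh_n\leq t\leq 1$, define
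 \[ g:=f+t\psi-t|a| \quad\mbox{and}\quad w_k:=g+\big(kh_na+t|a|\big)+c'te^{\omega kh_n}/\kappa. \]
 If $t$ is small and then $n$ is large, Assumption~\ref{ass}(ii) and~(iii) give $A_ng\leq a-\epsilon$ on $B$, and $2t|a|(e^{\omega h_n}-1)\leq\epsilon h_n$. Assumption~\ref{ass}(i) then implies $I_nw_k\leq w_{k+1}$ on $B$. Moreover, $f\leq w_0$, and $I_n^kf\leq w_k$ outside $B$ by the choice of $c'$. By induction, $I_n^kf\leq w_k$ everywhere. We obtain
 \[ \frac{S(t)f-f}{t}\leq a+\psi+\frac{c'e^{\omega t}}{\kappa}, \]
 and the right-hand side is less than $(Af)(x_0)+5\epsilon$ for $(t,x)$ close to $(0,x_0)$. The symmetric lower bound and $\|S(t)f-f\|_\kappa\leq ct$ complete the proof of~(i).

 Fourth, assume~\eqref{eq:tight} and let $f_n\to f$ in $\Ck$. Since $\eta_jf\in\Uk$, we have
 \[ \limsup_{n\to\infty}\sup_K|I_n^{k_n}f_n-S(t)(\eta_jf)|\leq\epsilon \quad\mbox{if } t<T \mbox{ and } K'\subset B(j). \]
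 The sequence $(I_n^{k_n}f_n)_{n\in\N}$ is $\|\cdot\|_\kappa$-bounded. Hence, the limit~\eqref{eq:cher} exists and $S(t)(\eta_jf)\to S(t)f$ locally uniformly in time and space. This gives strong continuity, and the semigroup property follows as before.
\end{proof}

\subsection{Convergence rates}

In this subsection, let $\kappa\equiv 1$. We strengthen Assumption~\ref{ass}(ii), (iii) and~(v) by requiring polynomial moduli.

\begin{assumption} \label{ass:rate}
 There exist $L\geq 0$ and $\alpha\in(0,1]$ such that, for all $r\geq 1$ and $f,g\in\Cbi$:
 \begin{itemize}
  \item[(i)] $\|A_nf-Af\|_\infty\leq Lr^{1/\alpha}h_n^\alpha$ if $|f|_3\leq r$.
  \item[(ii)] $\|Af-Ag\|_\infty\leq Lr^{1/\alpha}|f-g|_2^\alpha$ if $|f|_2,|g|_2\leq r$.
  \item[(iii)] Assumption~\ref{ass}(v) holds with $\delta=c_r\epsilon^{1/\alpha}$ for some $c_r>0$.
 \end{itemize}
\end{assumption}

\begin{theorem} \label{thm:rate}
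 Suppose that Assumptions~\ref{ass} and~\ref{ass:rate} hold. There is $\gamma>0$, depending only on $d$ and $\alpha$, with the following property. If $f\in\BUC$ and the functions $S(t)f$, $t\in[0,T+2]$, have a common Lipschitz constant, then there exists $c\geq 0$ with
 \[ \|I_n^kf-S(kh_n)f\|_\infty\leq c\,|\log h_n|^{-\gamma} \quad\mbox{whenever } kh_n\leq T \mbox{ and } h_n\leq\tfrac12. \]
\end{theorem}
\begin{proof}
 Write $h:=h_n$. The constants $c,b\geq 1$ may grow from one occurrence to the next. They do not depend on $n$, and $b$ depends only on $d$ and $\alpha$. Define
 \[ w(t):=I_n^k\big(f+(t-kh)A_nf\big) \quad\mbox{for } t\in[kh,(k+1)h]. \]
 This function is continuous and satisfies $w(t)=I_nw(t-h)$ for $t\geq h$. The mollification $f_\rho$ of $f$ at scale $\rho\leq 1$ satisfies $\|f_\rho-f\|_\infty\leq c\rho$ and $\|A_nf_\rho\|_\infty\leq c\rho^{-b}$. Comparing $w$ with its analogue for $f_\rho$, we obtain $\|w(t)-w(s)\|_\infty\leq c(\rho+\rho^{-b}|t-s|)$ on $[0,T+2]$. Hence, $w$ is $1/b$-H\"older continuous in time, uniformly in $n$, and its limit $S(\cdot)f$ is $1/b$-H\"older continuous on $Q$.

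 Let $(u,v)$ be one of the pairs $(w,S(\cdot)f)$ and $(S(\cdot)f,w)$, and let $R\geq 1$ bound both functions on $Q$ for all $n$. Suppose that $m:=\sup_{[0,T]\times\R^d}(u-v)>0$ and define $\beta_0$ and $\epsilon$ by~\eqref{eq:beta}. We have to show that $\epsilon\leq c|\log h|^{-1/b}$. With $\theta$ and $\delta$ as in Lemma~\ref{lem:double}, we again have $\beta\geq\beta_0$ for all $\lambda$.

 Let $\Xi(p,q)\geq-\delta'$ with $\delta'\leq\epsilon$. We use $\Xi(p,p)\leq 0$ if $v=S(\cdot)f$, and $\Xi(q,q)\leq 0$ if $u=S(\cdot)f$. Together with~\eqref{eq:near}, this gives
 \[ \lambda|p-q|^2\leq c|p-q|^{1/b}+\delta'\leq c\lambda^{-1/b}+\delta'. \]
 Furthermore, since $u(0)=v(0)=f$,
 \[ \beta_0/2\leq u(p)-v(q)\leq c\min\{t,s\}^{1/b}+c\lambda^{-1/b}. \]
 By Assumption~\ref{ass:rate}(ii) and~(iii), we can therefore choose first $\lambda=c\epsilon^{-b}$ and then $\delta'=\epsilon^b/c$ such that Lemma~\ref{lem:double} applies and the points it provides satisfy $t,s\geq\epsilon^b/c$. The test functions satisfy $|\Phi_i|_3\leq N:=\exp(c\epsilon^{-b})$.

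 If $h>\min\{t,s\}$, then $\epsilon\leq ch^{1/b}$ and we are done. Otherwise, consider the case $u=w$. Monotonicity implies $\Phi_1(t,x)\leq(I_n\Phi_1(t-h,\cdot))(x)$. Since $|\Phi_1(t,\cdot)-\Phi_1(t-h,\cdot)|_2\leq Nh$, Assumption~\ref{ass:rate}(i) and~(ii) yield
 \[ (P\Phi_1)(p)\leq Nh+LN^{1/\alpha}h^\alpha+LN^{1/\alpha}(Nh)^\alpha. \]
 Also, $(P\Phi_2)(q)\geq 0$, because $S(\cdot)f$ is a supersolution by the first step in the proof of Theorem~\ref{thm:cher}. The case $v=w$ is symmetric. In both cases, \eqref{eq:double} gives $\epsilon\leq\exp(c\epsilon^{-b})h^\alpha$ and thus $|\log h|\leq c\epsilon^{-b}$.
\end{proof}

\begin{remark} \label{rem:isaacs}
 Consider the possibly degenerate Isaacs operator
 \[ Af=\inf_i\sup_j\Big(\tfrac12\tr\big(\sigma_{ij}\sigma_{ij}^TD^2f\big)+b_{ij}Df+c_{ij}\Big) \]
 with arbitrary index sets and uniformly bounded, uniformly Lipschitz coefficients. If $f,g$ are $\lambda$-tangent at $(x,y)$, then $Df(x)=Dg(y)=\mu(x-y)$ and
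 \[ a^TD^2f(x)a-b^TD^2g(y)b\leq 2\lambda|a-b|^2 \quad\mbox{for all } a,b\in\R^d. \]
 Thus, $(Af)(x)-(Ag)(y)\leq c(\lambda|x-y|^2+|x-y|)$ and all our conditions on $A$ are satisfied. For a standard normal vector $\xi$, the Euler scheme
 \[ (I_nf)(x):=\inf_i\sup_j\Big(\e\big[f\big(x+h_nb_{ij}(x)+\sqrt{h_n}\sigma_{ij}(x)\xi\big)\big]+h_nc_{ij}(x)\Big) \]
 satisfies Assumption~\ref{ass}(i) and Assumption~\ref{ass:rate}(i) with $\alpha=\frac12$. It maps $r$-Lipschitz functions to $(e^{ch_n}r+ch_n)$-Lipschitz functions, so the Lipschitz hypothesis in Theorem~\ref{thm:rate} holds for every bounded Lipschitz $f$. Since the semigroup depends only on $A$, the logarithmic rate is valid for every scheme satisfying Assumption~\ref{ass}(i) and Assumption~\ref{ass:rate}(i) with this $A$.
\end{remark}

\subsection{The role of convexity}

In~\cite[Assumption~2.7]{BK}, one has $I_n=I(h_n)$ for a family $(I(t))_{t\geq 0}$ of convex operators on $\Ck$ with the following further properties:
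\begin{itemize}
 \item[(B1)] $I(0)=\id$, $I(t)$ is monotone with $I(t)0=0$, and $I(t)$ is $e^{\omega t}$-Lipschitz for $\|\cdot\|_\kappa$ if $t\leq 1$.
 \item[(B2)] $\|I(t)(\tau_zf)-\tau_zI(t)f\|_\kappa\leq Lrt|z|$ for all $r\geq 0$ and $f\in\Lipb(r)$, provided that $t$ and $|z|$ are below a fixed threshold.
 \item[(B3)] $Af=\lim_{t\downarrow 0}(I(t)f-f)/t\in\Ck$ exists for all $f\in\Cbi$.
 \item[(B4)] Condition~\eqref{eq:tight} holds.
 \item[(B5)] $I(t)$ maps $\Lipb(r)$ into $\Lipb(e^{\omega t}r)$ for all $r,t\geq 0$.
\end{itemize}
Under these hypotheses, \cite[Theorem~2.9]{BK} states that the iterates converge to a strongly continuous convex monotone semigroup on $\Ck$ with generator $A$ on $\Cbi$, which inherits the Lipschitz estimate in~(B1) and the estimate~\eqref{eq:tight}.

\begin{theorem} \label{thm:convex}
 Every convex family with the properties {\rm(B1)--(B5)} satisfies Assumption~\ref{ass}.
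\end{theorem}
\begin{proof}
 First, we verify (i), (ii) and~(v). Monotonicity and (B5), applied to constants, give $\|I_nf\|_\infty\leq e^{\omega h_n}\|f\|_\infty$. For $f\in\Cb$ and $c\geq 0$, convexity then implies
 \[ I_n(f+c)-I_nf\leq\liminf_{M\to\infty}\frac{I_n(f+Mc)-I_nf}{M}\leq e^{\omega h_n}c. \]
 This proves~(i), and (ii) follows from~(B3). In the situation of~(v) with $\delta\leq 1$, we have $|x-y|\leq\delta$ and, by interpolation, $f\in\Lipb(2r\sqrt\lambda)$. Since $\tau_{x-y}f\leq g$ with equality at $y$, it follows from (B2) and~\eqref{eq:max} that, for small $\delta$,
 \[ (Af)(x)-(Ag)(y)\leq 2Lr\sqrt\lambda\,|x-y|/\kappa(y)\leq 2Lr^2\sqrt\delta. \]

 Second, we verify~(iii). Fix $r\geq 1$. For a bounded family $a=(a_j)_{j\in\Z^d}$ in the finite-dimensional space of polynomials of degree at most two, let
 \[ g_a:=r+\sum_{j\in\Z^d}\tau_{-j}(\eta_da_j)\in\Cbi \quad\mbox{and}\quad \Gamma(a):=\sup_{n,x}\kappa(x)(A_ng_a)(x). \]
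 The function $\Gamma$ is finite and convex. Let $c>0$. By~(B4), $\Gamma$ is lower semicontinuous on the set $\{\sup_j|a_j|\leq 2c\}$, which is compact in the product topology. By Baire's theorem, there exist a finite set $J\subset\Z^d$ and a family $a^0$ supported in $J$ such that $\Gamma$ is bounded from above on all members of this set which agree with $a^0$ on $J$. It follows from $\Gamma(a)\leq\frac12\Gamma(a^0+2a)+\frac12\Gamma(-a^0)$ that $\Gamma$ is bounded from above on the families which are supported at a single site $j\notin J$ and satisfy $|a_j|\leq c$. The same holds for $j\in J$ by convexity in finite dimensions.

 Now, let $|f|_2\leq r$ and $x\in j+[0,1]^d$. Both the constant $r$ and the polynomial $p(y):=f(x)+Df(x)(y-x)+\frac r2|y-x|^2$ dominate $f$. Therefore, $r+(\tau_{-j}\eta_d)(p-r)$ dominates $f$ with equality at $x$. This function equals $g_a$ for a family $a$ supported at $j$, where $|a_j|$ is bounded in terms of $d$ and $r$. Hence, $\kappa Af$ is bounded from above, uniformly for $|f|_2\leq r$. It is bounded from below as well, because $Af\geq-A(-f)$. As $r$ was arbitrary, the convex functionals $f\mapsto\kappa(x)(Af)(x)$ are Lipschitz on $|\cdot|_2$-balls, uniformly in $x$.

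 Third, we verify~(iv) by means of the semigroup from~\cite{BK}. For $f\in\Cbi$ and $g_h:=(S(h)f-f)/h$ with $h\leq 1$, convexity implies
 \[ S(s)f-S(s)(f-g_h)\leq\frac{S(s+h)f-S(s)f}{h}\leq S(s)(f+g_h)-S(s)f. \]
 We integrate over $s\in[0,t]$ and let $h\downarrow 0$, as in~\cite[Lemma~2.3]{BK}. With $g=Af$, this gives
 \begin{equation} \label{eq:closed}
  \int_0^t\big(S(s)f-S(s)(f-g)\big)\,\d s\leq S(t)f-f\leq\int_0^t\big(S(s)(f+g)-S(s)f\big)\,\d s.
 \end{equation}
 Let $(f_j)_{j\in\N}$ be as in~(iv). By the second step, (B2) and $|\tau_zf_j-f_j|_2\leq|z||f_j|_3$, the functions $Af_j$ are bounded in $\Ck$ and locally equicontinuous. Let $g$ be the limit of a subsequence. Passing to the limit in~\eqref{eq:closed} for $(f_j,Af_j)$, we obtain~\eqref{eq:closed} for $(f,g)$. Dividing by $t$ and letting $t\downarrow 0$ yields $g=Af$.
\end{proof}

By Remark~\ref{rem:isaacs}, the converse is false. The next result shows that Assumption~\ref{ass}(iii) cannot be omitted, or weakened to continuity of $A$.

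\begin{theorem} \label{thm:example}
 Let $d=1$ and $\kappa\equiv 1$. There exist a family $(I(t))_{t\geq 0}$ with the properties {\rm(B1)--(B5)} and a bounded Lipschitz function $f$ such that $(I(1/n)^nf)(0)$ does not converge. Moreover, Assumption~\ref{ass}(i), (ii), (iv) and~(v) hold and $A\colon\Cbi\to\Cb$ is continuous for the supremum norm.
\end{theorem}
\begin{proof}
 First, we construct two functions which cannot be separated smoothly. Let $\mu$ be the $1$-periodic measure which on $[0,1]$ is the law of a number with independent binary digits, each equal to one with probability $\frac13$. Let $w\in{\rm C}^1(\R)$ be the strictly convex function with $w''=\mu$ and $w(0)=w'(0)=0$. A dyadic interval $J$ of length $|J|\leq 1$ satisfies $\mu(J)\geq|J|^2$. On $J$, the function $w$ differs from $\mu(J)|J|\,w((\,\cdot-\min J)/|J|)$ by an affine function. Hence, its uniform distance on $J$ from the quadratic polynomials equals $c_0\mu(J)|J|$ for a constant $c_0\in(0,1)$.

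 Fix $\vartheta\in(1-c_0,1)$ and define
 \[ u(x):=M\vartheta^{-1}w(\vartheta x)+M'x \quad\mbox{and}\quad v(x):=Mw(x)+M'x \quad\mbox{for } |x|\leq 2, \]
 extended continuously by constants. The difference $v-u$ vanishes at zero and increases strictly with $|x|\leq 2$. We choose $M>0$ such that $v-u\geq 2$ for $|x|\geq 1$, and then $M'$ such that $u',v'\geq 1$ on $(-2,2)$. For $\phi\in{\rm C}([-1,1])$, let
 \begin{align*}
  d_u(\phi)&:=\min_{|a|\leq 1}\max_{|y|\leq 1}\big(u(a+y)-u(a)-\phi(y)\big)^+, \\
  d_v(\phi)&:=\min_{|b|\leq 1}\max_{|y|\leq 1}\big(\phi(y)-v(b+y)+v(b)\big)^+.
 \end{align*}
 We claim that $d_u(\phi)+d_v(\phi)>0$ for smooth $\phi$. Otherwise, there exist $a,b$ with $u(a+y)-u(a)\leq\phi(y)\leq v(b+y)-v(b)$ for $|y|\leq 1$. Differentiating at zero gives $b=\vartheta a$. With $\rho(y):=w(b+y)-w(b)-w'(b)y$ and $\psi(y):=(\phi(y)-\phi'(0)y)/M$, we obtain
 \[ \vartheta^{-1}\rho(\vartheta y)\leq\psi(y)\leq\rho(y). \]
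 The lower bound on $\mu$ implies $\rho(y)\geq c|y|^3$ for some $c>0$. Since $\psi(y)+\psi(-y)=\psi''(0)y^2+O(y^4)$, it follows that $k:=\psi''(0)/2>0$. Therefore,
 \[ (k+o(1))y^2\leq\rho(y)\leq\vartheta\psi(y/\vartheta)=(k/\vartheta+o(1))y^2, \]
 so that $|\rho(y)-ky^2|\leq(1-\vartheta+o(1))\rho(y)$ as $y\to 0$. On a dyadic interval $J\ni b$, we have $\rho(\,\cdot-b)\leq\mu(J)|J|$. Letting $|J|\to 0$ gives the contradiction $c_0\leq 1-\vartheta$.

 Second, we define the operators. Let $i(h):=1$ if $1/h$ is an even integer and $i(h):=0$ otherwise. For $h\in(0,\frac12]$, set
 \begin{align*}
  \Lambda_h(\phi)&:=\min\{\phi(1)^+,1\}\,\frac{d_v(\phi)+2h\,i(h)}{d_u(\phi)+d_v(\phi)+2h}\in[0,1], \\
  (I(h)f)(x)&:=f(x)+h\,\eta(x)\Lambda_h\big(\tau_xf-f(x)\big),
 \end{align*}
 and let $I(h):=\id$ for all other $h$. The functionals $-d_u$ and $d_v$ are monotone and $1$-Lipschitz for the supremum norm. Thus, $\Lambda_h$ is monotone with Lipschitz constant at most $1+1/(2h)\leq 1/h$, which makes $I(h)$ monotone. Moreover, $I(h)0=0$ and $I(h)$ commutes with adding constants, which gives~(B1).

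 For $j\geq 3$, the restriction of $I(h)f$ to $B(j)$ depends only on that of $f$, which gives~(B4). For $f\in\Lipb(r)$, we have $\Lambda_h(\tau_xf-f(x))\leq r$. This gives (B2) for all $z$ with $L=\|\eta'\|_\infty$, and hence~(B5). For $f\in\Cbi$, the function $x\mapsto(d_u+d_v)(\tau_xf-f(x))$ has a positive minimum on $B(2)$. This implies (B3) and the continuity of $A$. Assumption~\ref{ass}(iv) holds because $A$ has finite range, and (v) follows from~(B2) as in the previous proof.

 Third, let $f:=(u+v)/2$, $h:=1/n\leq\frac12$ and $k\leq n$. Since $f\leq I(h)^kf\leq f+1$, we have $u+kh\leq I(h)^kf\leq v$ outside $B(1)$. On $B(1)$, it holds that $I(h)u=u+h$ for even $n$ and $I(h)v=v$ for odd $n$. By induction, $I(h)^nf\geq u+1$ for even $n$ and $I(h)^nf\leq v$ for odd $n$. The claim follows from $u(0)=v(0)=0$.
\end{proof}

\section{Scaling limits} \label{sec:limit}

From now on, $\kappa\equiv 1$. By a nonlinear expectation, we mean a monotone functional $\E$ on a space of continuous functions on $\R^l$ which satisfies $\E[0]=0$ and $\E[\phi+c]=\E[\phi]+c$ for $c\in\R$, and is sequentially continuous in the mixed topology of that space. Following~\cite{Peng}, we call $(\xi_k)_{k\in\N}$ iid with distribution $\E$ under $\bar\E$ if, for all $k\in\N$ and bounded continuous $\phi$,
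\[ \bar\E[\phi(\xi_1,\ldots,\xi_k)]=\bar\E\big[\E[\phi(z,\cdot)]\big|_{z=(\xi_1,\ldots,\xi_{k-1})}\big]. \]
We fix a bounded Lipschitz function $\sigma\colon\R^d\to\R^{d\times l}$.

\subsection{Triangular arrays}

For every $n\in\N$, let $(\xi_k^n)_{k\in\N}$ be iid under $\bar\E_n$, with a nonlinear expectation $\E_n$ on $\Cb(\R^l)$ as distribution. For $X_0^n:=x$ and $X_{k+1}^n:=X_k^n+\sigma(X_k^n)\xi_{k+1}^n$, induction gives
\[ \bar\E_n[f(X_k^n)]=(I_n^kf)(x), \quad\mbox{where } (I_nf)(x):=\E_n[f(x+\sigma(x)\,\cdot\,)]. \]

\begin{definition}
 A functional $\Lambda\colon\Cbi(\R^l)\to\R$ with $\Lambda(0)=0$ is regular if it is uniformly $|\cdot|_2$-continuous on $|\cdot|_2$-balls, and $\Lambda(\phi_j)\to\Lambda(\phi)$ whenever $\sup_j|\phi_j|_3<\infty$ and $\phi_j=\phi$ on $B(r_j)$ with $r_j\to\infty$.
\end{definition}

\begin{theorem} \label{thm:array}
 Suppose that $n(\E_n[\phi]-\phi(0))\to\Lambda(\phi)$ uniformly on $|\cdot|_3$-balls, where $\Lambda$ is regular. Assume one of the following:
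 \begin{itemize}
  \item[(a)] $\sigma$ is constant.
  \item[(b)] $\Lambda$ is convex.
  \item[(c)] There is a regular $\hat\Lambda$ with $\Lambda(\phi)-\Lambda(\psi)\leq\hat\Lambda(\phi-\psi)$ for all $\phi,\psi$.
 \end{itemize}
 Then, Theorem~\ref{thm:cher} applies with $h_n=1/n$ and $(Af)(x)=\Lambda(f(x+\sigma(x)\,\cdot\,))$. In particular,
 \[ \lim_{n\to\infty}\bar\E_n[f(X_n^n)]=(S(1)f)(x) \quad\mbox{for all } f\in\BUC. \]
\end{theorem}
\begin{proof}
 The linear maps $f\mapsto f(x+\sigma(x)\,\cdot\,)$ are bounded for $|\cdot|_2$ and $|\cdot|_3$, uniformly in $x$. This gives Assumption~\ref{ass}(i)--(iv) with $\omega=0$. In case~(a), condition~(v) holds because $A$ commutes with shifts. Otherwise, let $f,g,x,y$ be as in~(v), and set $\phi:=f(x+\sigma(x)\,\cdot\,)$ and $\psi:=g(y+\sigma(y)\,\cdot\,)$. If $L$ is the Lipschitz constant of $\sigma$, tangency yields a vector $e$ with $|e|\leq L\delta$ and
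 \[ (\phi-\psi)(z)\leq\rho(z):=\eta_j(z)\big(ez+L^2\delta|z|^2\big)+2r\big(1-\eta_j(z)\big) \]
 for all $j\in\N$, with equality at zero. Hence, $\Lambda(\phi)\leq\Lambda(\psi+\rho)$. In case~(b), this is at most $\theta\Lambda(\psi/\theta)+\epsilon\Lambda(\rho/\epsilon)$ for $\theta:=1-\epsilon$. In case~(c), it is at most $\Lambda(\psi)+\hat\Lambda(\rho)$. By regularity, the last term in either bound is at most $\epsilon$ if we choose first $j$ large and then $\delta$ small.
\end{proof}

\begin{remark}
 Let $Y^{ij}$ be symmetric pure jump L\'evy processes with generators $L_{ij}$, whose L\'evy measures satisfy
 \[ \sup_{i,j}\int\zeta\,\d\pi_{ij}<\infty \quad\mbox{and}\quad \lim_{r\to\infty}\sup_{i,j}\pi_{ij}(B(r)^c)=0. \]
 Define $\E_n[\phi]:=\inf_i\sup_j\e[\phi(Y^{ij}_{1/n})]$. By Dynkin's formula, the laws of $Y^{ij}_{1/n}$ are tight and $\e[\zeta(Y_t^{ij})]\leq ct$. Since $|L_{ij}\phi|_1\leq c|\phi|_3$, a further application gives
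 \[ \big|n(\E_n[\phi]-\phi(0))-\Lambda(\phi)\big|\leq c|\phi|_3n^{-1/2} \quad\mbox{for } \Lambda(\phi):=\inf_i\sup_j(L_{ij}\phi)(0). \]
 Thus, case~(c) applies with $\hat\Lambda(\phi):=\sup_{i,j}(L_{ij}\phi)(0)$. We do not need the condition $\lim_{r\downarrow 0}\sup_{i,j}\int_{B(r)}|z|^2\,\pi_{ij}(\d z)=0$, which is used for uniqueness in~\cite{NN}. For instance, the family may contain all the stable measures $(2-\alpha)|z|^{-l-\alpha}\,\d z$ with $\alpha\in[1,2)$.
\end{remark}

\subsection{LLN and CLT for non-convex expectations}

Let $p\in\{1,2\}$ and let $\E$ be a nonlinear expectation on the continuous functions on $\R^l$ which are bounded by a multiple of $1+|z|^p$. For $p=2$, we impose the centering condition $\E[\phi+az]=\E[\phi]$ for all $\phi$ and $a\in\R^l$. Let $(\xi_k)_{k\in\N}$ be iid with distribution $\E$ under $\bar\E$ and define
\[ X_0^n:=x \quad\mbox{and}\quad X_{k+1}^n:=X_k^n+n^{-1/p}\sigma(X_k^n)\xi_{k+1}. \]

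\begin{corollary}
 Suppose that $\sigma$ is constant, or that $\E$ is convex, or that $\E[\phi]-\E[\psi]\leq\hat\E[\phi-\psi]$ for a real-valued sublinear functional $\hat\E$. Then,
 \[ \lim_{n\to\infty}\frac1n\bar\E[nf(X_n^n)]=(S(1)f)(x) \quad\mbox{for all } f\in\BUC, \]
 where the semigroup is determined by
 \[ (Af)(x)=\begin{cases}\E[Df(x)\sigma(x)z], & p=1, \\ \E\big[\frac12z^T\sigma(x)^TD^2f(x)\sigma(x)z\big], & p=2.\end{cases} \]
 Suppose further that $\sigma$ is constant and that there exist $L\geq 0$ and $\alpha\in(0,1]$ with
 \begin{equation} \label{eq:moment}
  |\E[\phi]-\E[\psi]|\leq Lr^L\sup_{z\in\R^l}\frac{|\phi(z)-\psi(z)|}{1+|z|^{p+\alpha}}
 \end{equation}
 whenever $r\geq 1$ and $|\phi|,|\psi|\leq r(1+|z|^p)$. Then, there is $\gamma>0$ such that the error is $O((\log n)^{-\gamma})$, uniformly in $x$, for every bounded Lipschitz function $f$.
\end{corollary}
\begin{proof}
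 Let $\E_n[\phi]:=\frac1n\E[n\phi(n^{-1/p}\,\cdot\,)]$ and $\Lambda(\phi):=\E[T\phi]$, where $T\phi$ is the term of order $p$ in the Taylor expansion of $\phi$ at zero. As a continuous function of $D^p\phi(0)$, the functional $\Lambda$ is regular, and so is $\hat\Lambda(\phi):=\hat\E[T\phi]$ in the third case. Taylor's formula and the centering condition give
 \[ n(\E_n[\phi]-\phi(0))=\E[T\phi+\rho_n] \quad\mbox{with}\quad |\rho_n(z)|\leq 2|\phi|_3|z|^p\min\{1,n^{-1/p}|z|\}. \]
 For any $|\cdot|_3$-bounded sequence $(\phi_n)_{n\in\N}$, the remainders tend to zero in the mixed topology and the polynomials $T\phi_n$ form a relatively compact set. The continuity of $\E$ therefore implies uniform convergence on $|\cdot|_3$-balls, and Theorem~\ref{thm:array} yields the first claim.

 Since $|\rho_n(z)|\leq 2|\phi|_3n^{-\alpha/p}|z|^{p+\alpha}$, condition~\eqref{eq:moment} implies Assumption~\ref{ass:rate}(i) and~(ii) with a possibly smaller exponent. For constant $\sigma$, the operators $A$ and $S(t)$ commute with shifts. Hence, Assumption~\ref{ass:rate}(iii) holds, $S(t)$ preserves Lipschitz constants and Theorem~\ref{thm:rate} applies.
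\end{proof}

Condition~\eqref{eq:moment} holds if $\E$ is dominated by a sublinear expectation with a finite moment of order $p+\alpha$. An expectation which is neither convex nor dominated is given by $\E[\phi]:=\frac12\log\e[e^{\phi(\xi)}]-\frac12\log\e[e^{-\phi(\xi)}]$ for a Poisson variable $\xi$ with mean one. For $p=d=l=1$ and $\sigma\equiv 1$, it leads to $Af=\sinh(f')$.

\section{Conclusion}

For the convergence of Chernoff approximations, convexity can be replaced by one of its consequences, namely uniform continuity of the generator on ${\rm C}^2$-bounded sets, and the shift condition can be replaced by a structure condition which admits variable coefficients. Some points are left open. In the convex case, \cite{BK} identifies the generator at every function for which the difference quotients converge, whereas we do so only on $\Cbi$. For initial values outside $\Uk$, we still assume the tightness condition~\eqref{eq:tight}. Finally, we do not know whether the logarithmic rate is optimal. The only non-polynomial loss occurs in the choice of the scale in Lemma~\ref{lem:sep}, so a polynomial bound for the third derivatives there would give an algebraic rate.

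\appendix

\section{A quantitative separation lemma}

The following global and quantitative version of the Crandall--Ishii lemma combines three known ideas: Jensen's estimate for the contact set~\cite[Lemma~A.3]{CIL}, Ilmanen's insertion of a ${\rm C}^{1,1}$ function by Lasry--Lions regularization, see~\cite{Bernard}, and the selection of a good scale by a square function estimate in the spirit of~\cite{Dorronsoro}.

\begin{lemma} \label{lem:sep}
 For every $m\in\N$, there exists $C\geq 1$ with the following property. Let $1\leq r\leq\lambda$ and $\delta\in(0,1]$, let $u,-v\colon\R^m\to[-r,r]$ be upper semicontinuous, and set $M:=\sup_{p,q}(u(p)-v(q)-\lambda|p-q|^2)$. Then, there exist $p,q\in\R^m$ and $F,G,\tilde F,\tilde G\in\Cbi(\R^m)$ such that:
 \begin{itemize}
  \item[(i)] $u(p)-v(q)-\lambda|p-q|^2\geq M-\delta$.
  \item[(ii)] $u\leq\tilde F$, $v\geq\tilde G$, $u(p)=\tilde F(p)=F(p)$, $v(q)=\tilde G(q)=G(q)$ and $|\tilde F-F|_3,|\tilde G-G|_3\leq\delta$.
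  \item[(iii)] For all $a,b\in\R^m$,
  \[ F(p+a)-G(q+b)\leq F(p)-G(q)+2\lambda(p-q)(a-b)+C\lambda|a-b|^2. \]
  \item[(iv)] $|F|_0,|G|_0\leq Cr$, $\ |F|_2,|G|_2\leq C\lambda$ and $|F|_3,|G|_3\leq\exp(C(\lambda/\delta)^{5m+4})$.
 \end{itemize}
\end{lemma}
\begin{proof}
 The constant $C$ may change but depends only on $m$. It suffices to prove (i) and~(ii) with $C\delta$ in place of $\delta$. Let $K:=\lambda/\delta$ and fix a smooth compactly supported map $\ell\colon\R^m\to B(4)$ with $\ell(z)=z$ on $B(3)$. We write
 \[ Y^\mu(z):=\sup_y\big(Y(y)-\mu|y-z|^2\big) \quad\mbox{and}\quad Y_\mu(z):=\inf_y\big(Y(y)+\mu|y-z|^2\big). \]
 The functions $U:=u^{2\lambda}$ and $V:=v_{2\lambda}$ are bounded by $r$. The optimizers in their definition lie within distance one of $z$, so they are $C\lambda$-Lipschitz. Moreover, $U+2\lambda|\cdot|^2$ and $2\lambda|\cdot|^2-V$ are convex and $\sup(U-V)=M$. After a translation, we may assume that $(U-V)(0)\geq M-\delta/8$.

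 First, we estimate the contact set. For $|e|\leq\delta/16$, the function $\psi_e:=\delta\zeta+e\ell$ vanishes at zero and is at least $\delta/4$ outside $B(1)$. Hence, $U-V-\psi_e$ attains its maximum $M_e$, and only in $B(1)$. Let $E$ be the compact set of all these maximizers and let $\Theta:=U-V-\delta\zeta$. If $z,z'\in E$ correspond to $e,e'$, semiconvexity and maximality give, for all $y\in B(3)$,
 \begin{align*}
  \Theta(z')+e'(y-z')-C\lambda|y-z'|^2&\leq\Theta(y)\leq\Theta(z)+e(y-z) \\
  &\leq\Theta(z')+e'(z-z')+e(y-z).
 \end{align*}
 Thus, $(e'-e)(y-z)\leq C\lambda|y-z'|^2$. This forces $e=e'$ if $z=z'$. Otherwise, we maximize over $|y-z|=|z-z'|$ to get $|e-e'|\leq C\lambda|z-z'|$. Consequently, $z\mapsto e$ is a $C\lambda$-Lipschitz map from $E$ onto $B(\delta/16)$, and the Lebesgue measure of $E$ satisfies
 \begin{equation} \label{eq:contact}
  |E|\geq K^{-m}/C.
 \end{equation}

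 Second, we insert a ${\rm C}^{1,1}$ function. Choose $\mu=C\lambda$ such that $U+\mu|\cdot|^2$ is convex and all functions $V+\psi_e-2\mu|\cdot|^2$ are concave. Let $w:=(U^{2\mu})_{2\mu}$. The map $Y\mapsto(Y^{2\mu})_{2\mu}$ is monotone, dominates the identity and, by the existence of supporting hyperplanes, fixes every bounded $Y$ for which $Y-2\mu|\cdot|^2$ is concave. Therefore, $|w|\leq r$ and
 \begin{equation} \label{eq:insert}
  U\leq w\leq V+\psi_e+M_e \quad\mbox{for all } |e|\leq\delta/16.
 \end{equation}
 The function $w-2\mu|\cdot|^2$ is concave. Since $U^{2\mu}$ is a supremum of translates of $U$ plus constants, $U^{2\mu}+\mu|\cdot|^2$ is convex. Hence, so is
 \[ w(z)+2\mu|z|^2=\inf_y\big(U^{2\mu}(y)+\mu|y|^2+\mu|2z-y|^2\big). \]
 It follows that $Dw$ is $C\lambda$-Lipschitz and, by interpolation, $|Dw|\leq C\sqrt{r\lambda}$.

 Third, we select a scale. Let $\phi$ be an even mollifier supported in $B(1)$, let $W_\rho$ be the convolution of $w$ with $\rho^{-m}\phi(\,\cdot\,/\rho)$, and set $g_\rho:=\rho|D^3W_\rho|/\lambda$. There is $C_0\geq 1$, depending only on $m$, with
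 \[ \|W_\rho-w\|_\infty\leq C_0\lambda\rho^2 \quad\mbox{and}\quad \|D^jW_\rho\|_\infty\leq C_0\lambda\rho^{2-j} \quad\mbox{for } j=2,3,4. \]
 In particular, $g_\rho$ is $C_0/\rho$-Lipschitz. For $\rho\leq 1$, the function $\rho D^3W_\rho$ agrees on $B(2)$ with the convolution of $\mathbf 1_{B(3)}D^2w$ and $\rho^{-m}(D\phi)(\,\cdot\,/\rho)$. Since $\int_0^\infty|\rho\xi|^2|\hat\phi(\rho\xi)|^2\,\d\rho/\rho\leq C$ for all $\xi$, Plancherel's theorem yields
 \[ \int_0^1\int_{B(2)}g_\rho^2\,\d z\,\frac{\d\rho}{\rho}\leq C. \]
 Let $N:=C_1K^{5m+4}$, where $C_1$ is a large constant depending only on $m$. There exists $\rho\in[e^{-2N},e^{-N}]$ with $\int_{B(2)}g_\rho^2\,\d z\leq C/N$, and $4C_0K^2\rho\leq 1$ if $C_1$ is large.

 Let $Z$ be the set of all $z\in B(1)$ such that $g_\rho>K^{-2}$ somewhere in $z+B(3C_0K^2\rho)$. For $z\in Z$, we have $g_\rho\geq K^{-2}/2$ on a ball of radius $K^{-2}\rho/(2C_0)$ inside $z+B(4C_0K^2\rho)\subset B(2)$. Integrating over $z\in Z$ gives
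 \[ |Z|\,K^{-4-2m}\rho^m\leq C(K^2\rho)^m/N, \quad\mbox{i.e.,}\quad |Z|\leq CK^{-m}/C_1, \]
 where $C$ does not depend on $C_1$. By~\eqref{eq:contact}, we can fix $C_1$ such that there exists $z_0\in E\setminus Z$. Write $W:=W_\rho$ and note that $\lambda K\rho\leq\delta$.

 Fourth, we touch $U$ and $V$ with almost the same function. Let $e_0$ correspond to $z_0$. For $e=e_0$, both inequalities in~\eqref{eq:insert} are equalities at $z_0$. Since $|W-w|\leq C_0\lambda\rho^2$, the function $U-W-\delta\zeta(\,\cdot-z_0)$ attains its maximum at a point $z_1$, the function $V+\psi_{e_0}-W+\delta\zeta(\,\cdot-z_0)$ attains its minimum at a point $z_2$, and $\zeta(z_i-z_0)\leq 2C_0K\rho^2\leq\frac12$. Hence,
 \begin{equation} \label{eq:close}
  |z_i-z_0|\leq 2C_0K\rho\leq C\delta/\lambda \quad\mbox{for } i=1,2.
 \end{equation}
 Call a smooth function $Y$ negligible if $|Y|\leq C\delta$, $|DY(0)|\leq C\delta$ and $|Y(a)-DY(0)a|\leq C\delta|a|^2$ for all $a$. Such a function satisfies $|Y-DY(0)\ell|\leq C\delta\zeta$. The increments of $\delta\zeta$ and $\psi_{e_0}$ at any point are negligible.

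 For $H_i(a):=W(z_i+a)-W(z_i)$, the difference $Y:=H_1-H_2$ is negligible as well. Indeed, the first two bounds follow from~\eqref{eq:close}. With $y_t:=z_2+t(z_1-z_2)$,
 \[ Y(a)-DY(0)a=\int_0^1\int_0^1(z_1-z_2)^T\big(D^2W(y_t+sa)-D^2W(y_t)\big)a\,\d s\,\d t. \]
 The difference of the Hessians is at most $C\lambda|a|/(K^2\rho)$. For $|a|\leq K^2\rho$, this holds because $z_0\notin Z$, and otherwise because $|D^2W|\leq C\lambda$. Together with $|z_1-z_2|\leq CK\rho$, this gives the third bound.

 By the choice of $z_1$ and $z_2$, there are therefore negligible functions $Y_1,Y_2$ with
 \[ U(z_1+\cdot\,)-U(z_1)\leq H_1+Y_1 \quad\mbox{and}\quad V(z_2+\cdot\,)-V(z_2)\geq H_1+Y_2. \]
 Choose $p,q$ with $U(z_1)=u(p)-2\lambda|p-z_1|^2$ and $V(z_2)=v(q)+2\lambda|q-z_2|^2$. From $|p-q|^2\leq 2|p-z_1|^2+2|q-z_1|^2$ and~\eqref{eq:close}, we obtain
 \[ u(p)-v(q)-\lambda|p-q|^2\geq(U-V)(z_0)-C\delta\geq M-C\delta, \]
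 which is~(i). The paraboloids centered at $p$ and $q$ touch $U$ from below at $z_1$ and $V$ from above at $z_2$. Hence,
 \[ D(H_1+Y_1)(0)=4\lambda(p-z_1) \quad\mbox{and}\quad D(H_1+Y_2)(0)=4\lambda(z_2-q). \]
 Averaging shows that $\pi:=2\lambda(p-q)$ satisfies $|\pi-DH_1(0)|\leq C\delta$. Define $H:=H_1+(\pi-DH_1(0))\ell$, so that $H(0)=0$ and $DH(0)=\pi$. Then,
 \[ U(z_1+\cdot\,)-U(z_1)\leq H+\Psi, \quad\mbox{where } \Psi:=e_1\ell+C\delta\zeta \mbox{ and } e_1:=4\lambda(p-z_1)-\pi. \]
 Here, $|e_1|\leq C\delta$. A symmetric lower bound with the same function $H$ holds for $V$ at $z_2$.

 Fifth, we return to $u$ and $v$. For all $a,c\in\R^m$, the definition of $U(z_1+c)$ implies
 \[ u(p+a)-u(p)\leq H(c)+\Psi(c)+(\pi+e_1)(a-c)+2\lambda|a-c|^2. \]
 Since $|D\Psi(a)-e_1|\leq C\delta\sqrt{\zeta(a)}$, Taylor's formula and Young's inequality give
 \[ \Psi(c)+e_1(a-c)\leq\Psi(a)+C\delta\zeta(a)+C\delta|a-c|^2. \]
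 For a sufficiently large $\mu'=C\lambda\geq\|D^2H\|_\infty$, we define
 \begin{align*}
  F(p+a)&:=u(p)+\min_c\big(H(c)+\pi(a-c)+\mu'|a-c|^2\big), \\
  G(q+b)&:=v(q)+\max_c\big(H(c)+\pi(b-c)-\mu'|b-c|^2\big),
 \end{align*}
 and $\tilde F:=F+(\Psi+C\delta\zeta)(\,\cdot-p)$. Then, $u\leq\tilde F$. For $a=0$, the minimum is attained at $c=0$, so $u(p)=F(p)=\tilde F(p)$. With the symmetric definition of $\tilde G$, we obtain~(ii). Choosing $c=b$ in both formulas yields~(iii).

 Finally, $|F|_0\leq r+|H|_0+|\pi|^2/\mu'\leq Cr$. The minimizer $c(a)$ is the unique solution of $a=c+(DH(c)-\pi)/(2\mu')$. Thus, $a\mapsto c(a)$ is smooth with bounded derivatives of all positive orders, $|Dc|\leq 2$ and $|D^2c|\leq C|H|_3/\mu'$. From $DF(p+a)=DH(c(a))$, we conclude that $F\in\Cbi$, $|F|_2\leq C\lambda$ and
 \[ |F|_3\leq C|H|_3\leq C\lambda/\rho\leq\exp(CK^{5m+4}). \]
 The same estimates hold for $G$, which proves~(iv).
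\end{proof}

\end{document}
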